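\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\eps}{\varepsilon}

\title{Units in algebras of unique product monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\numberwithin{equation}{section}

\begin{abstract}
A finitely presented unique product monoid $S$ is constructed such
that $1$ is its only invertible element, while the monoid ring $R[S]$
has nontrivial units for every nonzero ring $R$. Hence, the theorem
that algebras of unique product groups have only trivial units does
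not extend to monoids. The monoid $S$ embeds into a group, and it can
be chosen so that the unit group of $R[S]$ contains a free group of
rank two. The units are obtained by reversing noncommutative
continuants. A much smaller example, with ten generators but not
embeddable into a group, is also given, together with an explicit
unit and its inverse.
\end{abstract}

\maketitle

\section{Introduction}

A monoid $S$ is called a unique product monoid (a u.p.\ monoid, for
short) if for all nonempty finite subsets $A,B\subseteq S$ some
element of $AB$ has exactly one presentation $ab$ with $a\in A$ and
$b\in B$. If at least two such elements exist whenever $|A|+|B|>2$,
then $S$ is called a two unique products monoid (a t.u.p.\ monoid).
These conditions, whose use goes back to \cite{higman}, \cite{rs},
\cite{sw}, are the standard combinatorial tools in the study of zero
divisors and units of the monoid algebra $K[S]$ over a field $K$. The
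first one implies that $K[S]$ is a domain. The second one implies
that every unit of $K[S]$ is trivial, that is, it is a scalar
multiple of an invertible element of $S$; see
\cite[Chapter~10]{okninski}.

Strojnowski proved that the two conditions are equivalent for groups
\cite{strojnowski}. Therefore, every u.p.\ group satisfies
Kaplansky's unit conjecture. The counterexamples to this conjecture
found in \cite{gardam}, \cite{murray}, \cite{gardam2} are supported
on a group which was shown in \cite{promislow} not to be u.p. We
refer to \cite{dlnv} for a recent account of the relation between
unique products and trivial units in groups. Strojnowski's argument
replaces a pair $A,B$ by the pair $B^{-1}A,BA^{-1}$, so it is not
available in a monoid. In fact, there is a u.p.\ monoid which is not
t.u.p., usually credited to Krempa; see
\cite[Example~10.13]{okninski} and the discussion in the
introduction to \cite{cjk}. This leaves the question whether the
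u.p.\ property of a monoid $S$ is enough for all units of $K[S]$ to be
trivial. As far as we know, it has remained unanswered. The absence of
a second unique product does not by itself produce a unit. For
example, if a u.p.\ monoid is defined by homogeneous relations, then
its algebra is a graded domain with $K$ in degree zero, so all its
units are scalars. The answer is also positive for u.p.\ monoids that
have a group of right or left fractions (see Remark~\ref{fractions}).

We show that in general the answer is negative, over every field and
also over $\Z$. Our main result, Theorem~\ref{main}, provides a
finitely presented u.p.\ monoid $S$, with no invertible elements other
than $1$, such that $R[S]$ has a nontrivial unit of infinite order for
every nonzero ring $R$. Moreover, $S$ embeds into a group. As in the
classical example of Malcev \cite{malcev}, the defining relations are
recorded in a multiplication table for two sets of generators. We
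allow some entries of the table to be words of length two, and we give
a criterion for such a monoid to be u.p. The table is then arranged so
that a certain continuant in $\Z[S]$ equals $1$, while the reversed
continuant, which is automatically a unit, does not. The embedding
into a group is proved by a curvature argument. This group has
torsion, so the result has no bearing on group rings of torsion-free
groups. In the last section we give an example with ten generators,
which can be checked by hand and which depends only on
Lemma~\ref{continuant} and Proposition~\ref{criterion}.

\section{Background on continuants and relative presentations}\label{background}

All rings are associative and unital. The continuant of elements
$p,r,s,q$ of a ring is $1+pr+pq+sq+prsq$. Noncommutative continuants
were introduced by Wedderburn \cite{wedderburn}, and it is known that
a continuant is invertible if and only if the continuant of the
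reversed sequence is invertible; see also \cite{handelman}. We need
the following special case, together with a formula for the inverse.

\begin{lemma}\label{continuant}
Assume that elements $p,q,r,s$ of a ring satisfy
\begin{equation}\label{relation}
    pr+pq+sq+prsq=0.
\end{equation}
Then the following elements are mutual inverses:
\begin{align*}
    \alpha & =1+qp+qs+rp+qsrp,\\
    \beta & =1-qp-q(1+pr)s-r(1+sq)p-r(pr+sq+sqpr)s.
\end{align*}
\begin{proof}
Put $m=1+pr$ and $n=1+sq$, so that (\ref{relation}) reads $pq=1-mn$.
The matrices
\[P=\begin{pmatrix}1-mn & m\\ n & -1\end{pmatrix},\qquad
Q=\begin{pmatrix}0 & 1\\ 1 & -1-sr\end{pmatrix}\]
have two-sided inverses
\[P^{-1}=\begin{pmatrix}1 & m\\ n & nm-1\end{pmatrix},\qquad
Q^{-1}=\begin{pmatrix}1+sr & 1\\ 1 & 0\end{pmatrix}.\]
Let $\xi$ be the row with entries $q,r$ and let $\eta$ be the column
with entries $p,s$. Then $\eta\xi=P-Q$, $\alpha=1+\xi Q^{-1}\eta$ and
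$\beta=1-\xi P^{-1}\eta$. Hence
\[\alpha\beta=1+\xi Q^{-1}(P-Q-\eta\xi)P^{-1}\eta=1,\qquad
\beta\alpha=1+\xi P^{-1}(P-Q-\eta\xi)Q^{-1}\eta=1.\qedhere\]
\end{proof}
\end{lemma}

Next, we describe the group presentations that will be used. Let $L$
be an elementary abelian $2$-group and let $E$ be a set. Let $G$ be
the quotient of the free product of $L$ and the free group on $E$ by a
set of relations of the form
\begin{equation}\label{triangle}
    e\,\ell_0\,e'=\ell_1\,e''\,\ell_2,
\end{equation}
where $e,e',e''\in E$ are distinct and $\ell_0,\ell_1,\ell_2\in L$.
We assume that different relations involve different sets
$\{e,e',e''\}$.

The star graph $\Gamma$ has two vertices $e^-,e^+$ for each $e\in E$,
thought of as the beginning and the end of $e$. Each relation
(\ref{triangle}) contributes three edges to $\Gamma$:
\begin{itemize}
    \item an edge joining $e^+$ and $(e')^-$, with label $\ell_0$ and weight $1/2$,
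    \item an edge joining $e^-$ and $(e'')^-$, with label $\ell_1$ and weight $1/4$,
    \item an edge joining $(e')^+$ and $(e'')^+$, with label $\ell_2$ and weight $1/4$.
\end{itemize}
The weight of a path is the sum of the weights of its edges, and its
label is the product of their labels. (Order and orientation play no
role in $L$.) A path is reduced if it never returns along the edge it
has just traversed. An admissible cycle is a nonempty cyclically
reduced closed path with label $1$. The following is a special case of
the weight test of Bogley and Pride \cite{bp}.

\begin{proposition}\label{weight}
If every admissible cycle in $\Gamma$ has weight at least $2$, then
the natural homomorphism $L\longrightarrow G$ is injective.
\end{proposition}

In the terminology of \cite{bp}, our relative presentation is
orientable and the weights form an aspherical weight function. So the
presentation is aspherical, and its coefficient group embeds into $G$.

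Let $\cC$ be the following $2$-complex. Its vertices are the cosets
$gL$, where $g\in G$. For $g\in G$ and $e\in E$ it has a directed edge
$(g,e)$, of type $e$, from $gL$ to $geL$. For $g\in G$ and each
relation (\ref{triangle}) it has a triangle with sides $(g,e)$,
$(ge\ell_0,e')$ and $(g\ell_1,e'')$. This complex is simply connected,
because it arises from a Cayley complex of $G$ by collapsing the
connected subcomplexes corresponding to the cosets of $L$. The two
ends of an edge of type $e$ correspond to the vertices $e^-,e^+$ of
$\Gamma$, and the corners of a triangle correspond to edges of
$\Gamma$. We use the combinatorial Gauss--Bonnet formula (see
\cite{mw}) in the following form.

\begin{lemma}\label{curvature}
Assume that every admissible cycle in $\Gamma$ has weight at least
$2$, and let $\pi$ be a simple closed edge path in $\cC$. Then to each
vertex $z$ of $\pi$ one can assign a nonempty path in $\Gamma$, which
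joins the vertices corresponding to the two ends of edges of $\pi$
meeting at $z$, in such a way that the weights $\theta(z)$ of these
paths satisfy
\begin{equation}\label{gb}
    \sum_{z\in\pi}(1-\theta(z))\ge 2.
\end{equation}
\begin{proof}
By van Kampen's lemma, $\pi$ bounds a reduced diagram $D$ over $\cC$.
Since $\pi$ is simple, $D$ is a disc tiled by triangles. The corners
at a vertex $z$ of $D$ form a nonempty path in $\Gamma$. Let
$\theta(z)$ be its weight. The corners of each triangle have total
weight $1$, so Euler's formula gives
\[\sum_{z\text{ interior}}(2-\theta(z))+\sum_{z\in\pi}(1-\theta(z))=2.\]
If $z$ is interior, then its path is closed, and it is cyclically
reduced because $D$ is reduced. Attach the element $g$ to the
beginning of an edge $(g,e)$ and the element $ge$ to its end. Passing
through a corner multiplies the attached element by the label of this
corner. Hence the label of the path at $z$ is trivial in $G$, and
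therefore in $L$, by Proposition~\ref{weight}. So $\theta(z)\ge 2$,
and (\ref{gb}) follows.
\end{proof}
\end{lemma}

\section{Nontrivial units}\label{units}

Let $V,U,\Sigma$ be disjoint nonempty finite sets, whose elements are
called rows, columns and letters, respectively. Let $X,Y$ be disjoint
subsets of $\Sigma$, and let $XY$ be the set of words $xy$ with
$x\in X$ and $y\in Y$. By a table we mean a map
$T\colon V\times U\longrightarrow\Sigma\cup XY$. A pair $c=(v,u)$ is
called a cell and $T(c)$ is its entry. The cell is long if
$T(c)\in XY$. When we say that a letter occurs in a cell, we always
mean that it is the whole entry of this cell. A rectangle is a
nonempty set of the form $I\times J$ with $I\subseteq V$ and
$J\subseteq U$. We put
\[S(T)=\langle V\cup U\cup\Sigma: vu=T(v,u)\text{ for }v\in V,\ u\in U\rangle.\]
The rewriting rules $vu\to T(v,u)$ have no overlaps, and each of them
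decreases the number of rows in a word. So we may identify $S(T)$ with
the set of reduced words, that is, words with no factor in $VU$. The
product of reduced words $a,b$ is their concatenation, unless $a=fv$
and $b=ug$ with $v\in V$ and $u\in U$, in which case it is the reduced
word $fT(v,u)g$. In particular, $S(T)\setminus\{1\}$ is an ideal, so
$1$ is the only invertible element of $S(T)$.

We begin with a criterion for $S(T)$ to have unique products.

\begin{proposition}\label{criterion}
Assume that a table $T$ satisfies the following conditions.
\begin{enumerate}
    \item[(T1)] No letter of $X$ occurs in a row containing a long
    cell, and no letter of $Y$ occurs in a column containing a long cell.
    \item[(T2)] In every rectangle some entry occurs exactly once.
    This entry can be chosen to be a letter, unless all cells of the
    rectangle are long.
\end{enumerate}
Then $S(T)$ is a u.p.\ monoid.
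\begin{proof}
Define the length $|t|$ of a reduced word $t$ by giving length $1$ to
rows and columns and length $2$ to letters. Let $A,B\subseteq S(T)$ be
nonempty and finite. Choose $a\in A$ and $b\in B$ of minimal lengths
$m$ and $n$, respectively. A presentation $t=a'b'$ of a reduced word
$t$, with $a'\in A$ and $b'\in B$, is of one of two kinds:
\begin{enumerate}
    \item[(i)] $t$ is the concatenation of $a'$ and $b'$, where
    $|a'|\ge m$ and $|b'|\ge n$,
    \item[(ii)] $a'=f'v'$, $b'=u'g'$ and $t=f'T(v',u')g'$, where
    $|f'|\ge m-1$ and $|g'|\ge n-1$.
\end{enumerate}

Suppose first that the concatenation $ab$ is reduced. It has length
$m+n$, so it has only one presentation of kind (i). In a presentation
of kind (ii) we would have $|f'|=m-1$ and $T(v',u')\in\Sigma$. Then
$ab$ would have no prefix of length $m$, a contradiction. Hence $ab$
is uniquely presented.

So, we may assume that $a\in fV$ and $b\in Ug$, where $|f|=m-1$ and
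$|g|=n-1$. Consider the rectangle $I\times J$, where
\[I=\{v\in V:fv\in A\},\qquad J=\{u\in U:ug\in B\}.\]
For a reduced word $t=ft_0g$, a presentation of kind (i) cuts $t$
strictly inside $t_0$, and in a presentation of kind (ii) the factor
$T(v',u')$ lies within $t_0$. Therefore, if a letter $\sigma$ occurs
exactly once in $I\times J$, then $f\sigma g$ is uniquely presented.

Otherwise, by (T2), all cells of $I\times J$ are long and some entry
$T(v,u)=xy$ occurs there exactly once. Consider a presentation of
$fxyg=(fv)(ug)$ of kind (ii). If $T(v',u')$ is the whole factor $xy$,
then $(v',u')\in I\times J$, whence $(v',u')=(v,u)$. If it is the
factor $x$, then $v'\in I$, and if it is the factor $y$, then
$u'\in J$. Both cases contradict (T1). Thus either $fxyg$ is uniquely
presented, or it has a presentation of kind (i), and then $yg\in B$.

In the latter case consider the reduced word $fvyg=(fv)(yg)\in AB$. It
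has no other presentation of kind (i). In a presentation of kind (ii)
we would have $T(v',u')=y$ and $u'\in J$, which again contradicts
(T1). Hence $fvyg$ is uniquely presented.
\end{proof}
\end{proposition}

In order to obtain (\ref{relation}), we need tables in which almost
all entries cancel. Let $N\ge 3$ be odd. Consider a square array with
$2N$ rows and $2N$ columns, each of which has a level in
$\{0,\dotsc,N\}$ and a sign $\eps=\pm1$, as follows. For $0<i<N$ there
are two rows of level $i$, of opposite signs, and two columns of level
$i$, of opposite signs. There is one row and one column of each of the
levels $0$ and $N$. The row of level $N$ is negative and the other
three are positive. The sign of a cell is the product of the signs of
its row and column. The block $B_{i,j}$ consists of the cells with row
of level $i$ and column of level $j$. In particular, $B_{0,0}$ is a
single positive cell and $B_{N,N}$ is a single negative cell.

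\begin{lemma}\label{pairing}
The cells outside $B_{0,0}\cup B_{N,N}$ can be divided into pairs of
cells of opposite signs so that, whenever a cell of $B_{i,j}$ is
paired with a cell of $B_{i',j'}$, we have
\begin{equation}\label{levels}
    i+j=i'+j',\qquad i\ne i',\qquad |i'-j|=|j'-i|\le 1.
\end{equation}
Moreover, all cells of $B_{i,N-i}$ are paired with cells of $B_{N-i,i}$.
\begin{proof}
The block $B_{0,N}$ is a positive cell and $B_{N,0}$ is a negative
cell. Every block other than the four corner ones has equally many
positive and negative cells, and $|B_{i,j}|=|B_{j,i}|$. For $0<i<N$,
pair the four cells of $B_{i,i}$ with one cell of each sign from
$B_{i-1,i+1}$ and one cell of each sign from $B_{i+1,i-1}$. These are
not corner blocks, because $N\ge 3$. After that, for all $i\ne j$, the
number of unpaired positive cells of $B_{i,j}$ equals the number of
unpaired negative cells of $B_{j,i}$, and we pair them with each
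other. Since $N$ is odd, the blocks $B_{i,N-i}$ are not involved in
the first step.
\end{proof}
\end{lemma}

From now on, $H$ and $H'$ are elementary abelian groups of order
$2^6$, and
\[L=H\times H',\qquad N=4|L|+3,\qquad X=\{x_1,x_2\},\qquad Y=\{y_1,y_2\}.\]
Let $V=V_1\cup V_2$ and $U=U_1\cup U_2$, where $V_1,V_2$ are disjoint
copies of the set of rows of the above array, and $U_1,U_2$ are
disjoint copies of the set of its columns. Each of the four quadrants
$V_i\times U_j$ is a copy of the array, with the pairing from
Lemma~\ref{pairing}. We define a table $T$ by the following rules.
\begin{enumerate}
    \item In $V_2\times U_2$ every cell gets its own letter.
    \item In $V_1\times U_2$ the cells $B_{0,0},B_{N,N}$ get the
    letters $x_1,x_2$, respectively.
    \item In $V_2\times U_1$ the cells $B_{0,0},B_{N,N}$ get the
    letters $y_1,y_2$, respectively.
    \item In $V_1\times U_1$ the cells $B_{0,0},B_{N,N}$ get the
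    letters $x_2,y_1$, respectively. For each $0<i<N/2$ choose one
    pair joining $B_{i,N-i}$ and $B_{N-i,i}$, and call its two cells
    special. Thus each block $B_{i,N-i}$ with $0<i<N$ contains exactly
    one special cell, and there are $2|L|+1$ special cells of each
    sign. One negative special cell gets the letter $x_1$ and one
    positive special cell gets the letter $y_2$. The remaining $4|L|$
    special cells are long. We put them in bijection with the triples
    $(x_i,\ell,y_j)\in X\times L\times Y$ so that the cell
    corresponding to $(x_i,\ell,y_j)$ has sign $-(-1)^{i+j}$, and we
    give this cell the entry $x_iy_j$.
    \item Each remaining pair gets its own letter, which is the entry
    of both its cells.
\end{enumerate}

\begin{lemma}\label{base}
The table $T$ satisfies \textup{(T1)} and has the following properties.
\begin{enumerate}
    \item Every letter occurs in at most two cells, and never twice
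    in one row or in one column. Two distinct rows have at most $16$
    letters in common, and so do two distinct columns.
    \item No column has two entries from $X$, and no row has two
    entries from $Y$.
    \item In every rectangle other than a single long cell, some
    letter occurs exactly once.
\end{enumerate}
\begin{proof}
The rows of the special cells have distinct levels, different from $0$
and $N$, and the same holds for their columns. So (T1), assertion (2)
and the first part of (1) follow from (\ref{levels}) and from the
positions of the eight cells with entries in $X\cup Y$. Let $v,v'$ be
distinct rows, with $v'$ of level $i'$. If a cell of $v$ is paired
with a cell of $v'$, then its column has level $i'-1$, $i'$ or $i'+1$.
There are at most $12$ such columns in $U$. Since $|X\cup Y|=4$, the
rows have at most $16$ common letters. The same argument applies to
columns.

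We prove (3). The assertion is clear if the rectangle $I\times J$
meets $V_2\times U_2$, so we assume that it does not. For a rectangle
contained in one quadrant, call a cell lowest (highest) if both its
row and its column have the least (greatest) level present in the
rectangle. By (\ref{levels}), such a cell is not paired with a cell of
the rectangle. Moreover, each letter of $X\cup Y$ occurs at most once
in a quadrant. Hence, if a lowest or highest cell is not long, then
its letter occurs only once in that rectangle.

Suppose that $I\times J$ lies in one quadrant and all its lowest and
highest cells are long. Since long cells lie in blocks $B_{i,j}$ with
$i+j=N$, the rectangle lies in one block. So all its cells are long,
and it is a single cell.

Next, let $I\subseteq V_1$ and let both $J_1=J\cap U_1$ and
$J_2=J\cap U_2$ be nonempty. Only letters from $X$ can occur in both
$I\times J_1$ and $I\times J_2$. So we are done unless a highest cell
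of $I\times J_2$ has entry $x_1$ or $x_2$. In the former case $I$ is a
single row, and (1) applies. In the latter case $I$ contains the row
of level $N$. A highest cell of $I\times J_1$ lies in this row, so it
is not long and its letter is not in $X$. This letter occurs exactly
once in $I\times J$.

Finally, let $J\subseteq U_1$ and let both $I_1=I\cap V_1$ and
$I_2=I\cap V_2$ be nonempty. Only letters from $Y$ can occur in both
$I_1\times J$ and $I_2\times J$. So we are done unless a lowest cell
of $I_2\times J$ has entry $y_2$ or $y_1$. In the former case $J$ is a
single column. In the latter case $J$ contains the column of level
$0$. A lowest cell of $I_1\times J$ lies in this column, so it is not
long and its letter is not in $Y$. The assertion follows.
\end{proof}
\end{lemma}

The monoid we are looking for comes from a cover of $T$, defined in
the same way as the cover of a graph determined by a voltage
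assignment. Fix a basis $h_1,\dotsc,h_6$ of $H$. By
Lemma~\ref{base}(1), to every letter $\sigma$ that occurs twice we can
assign an element
\[\lambda_\sigma\in h_5\langle h_1,h_2,h_3,h_4\rangle\]
so that distinct letters occurring in the same two rows get distinct
elements. Put $\lambda(c)=\lambda_\sigma$ for one of the two cells $c$
with entry $\sigma$. Put $\lambda(c)=h_6$ if $c$ is long, and
$\lambda(c)=1$ for all other cells. Define $\rho(c)\in H'$ in the same
way, using columns in place of rows.

The table $\wT$ has rows $[h,v]$, columns $[u,k]$ and letters
$[h,\sigma,k]$, where $h\in H$, $k\in H'$ and $v,u,\sigma$ run over the
rows, columns and letters of $T$. Its two distinguished sets of
letters are given by the conditions $\sigma\in X$ and $\sigma\in Y$.
For $c=(v,u)$ we put
\[\wT([h,v],[u,k])=\begin{cases}
    [h\lambda(c),\sigma,\rho(c)k] & \text{if }T(c)=\sigma\in\Sigma,\\
    [h\lambda(c),x,k_0]\,[h_0,y,\rho(c)k] & \text{if }c\text{ corresponds to }(x,k_0h_0,y),
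\end{cases}\]
where $h_0\in H$ and $k_0\in H'$.

\begin{lemma}\label{cover}
The monoid $S(\wT)$ is u.p., and the following elements of
$\Z[S(\wT)]$ satisfy \textup{(\ref{relation})}:
\begin{alignat*}{2}
    p & =\sum_{h\in H,\,v\in V_1}\eps(v)[h,v],\qquad & s & =\sum_{h\in H,\,v\in V_2}\eps(v)[h,v],\\
    q & =\sum_{u\in U_1,\,k\in H'}\eps(u)[u,k],\qquad & r & =\sum_{u\in U_2,\,k\in H'}\eps(u)[u,k].
\end{alignat*}
\begin{proof}
Condition (T1) is inherited from $T$. The cells of $\wT$ lying over a
fixed cell of $T$ have distinct entries. A rectangle of $\wT$ projects
onto a rectangle of $T$. If a letter occurs exactly once in the
projection, say in the cell $c$, then any cell of the given rectangle
lying over $c$ has a letter that occurs there exactly once. Otherwise,
by Lemma~\ref{base}(3), the projection is a single long cell. Then all
cells of the rectangle are long and have distinct entries. So (T2)
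holds and Proposition~\ref{criterion} applies.

Write $\hat\sigma=\sum_{h,k}[h,\sigma,k]$. The entries lying over a
cell with letter $\sigma$ add up to $\hat\sigma$. The entries lying
over the $|L|$ long cells with a given entry $xy$ add up to
$\hat x\hat y$. Since paired cells have opposite signs, we get
$pr=\hat x_1-\hat x_2$, $sq=\hat y_1-\hat y_2$ and
\[pq=\hat x_2-\hat y_1-\hat x_1+\hat y_2-\sum_{i,j=1}^2(-1)^{i+j}\hat x_i\hat y_j
=-pr-sq-prsq.\qedhere\]
\end{proof}
\end{lemma}

We now construct a group containing $S(\wT)$. Introduce a new symbol
$w_c$ for every long cell $c$ of $T$, and let $W$ be the set of these
symbols. Put $\sigma_c=w_c$ if $c$ is long and $\sigma_c=T(c)$
otherwise. Let $G$ be the group defined as in
Section~\ref{background}, with $E=V\cup U\cup\Sigma\cup W$ and with
the relations
\begin{alignat}{2}
    vu & =\lambda(c)\,\sigma_c\,\rho(c)\qquad && \text{for every cell }c=(v,u),\label{g1}\\
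    x\,\ell\,y & =w_c\qquad && \text{for the long cell }c\text{ corresponding to }(x,\ell,y).\label{g2}
\end{alignat}
Its star graph $\Gamma$ consists of the following parts.
\begin{itemize}
    \item The complete bipartite graph $\Gamma_0$ on $V^+\cup U^-$,
    with edges of weight $1/2$. It is a connected component of $\Gamma$.
    \item A graph $\Gamma_1$ on $V^-\cup\Sigma^-\cup W^-$, with edges
    of weight $1/4$. A cell $c=(v,u)$ gives an edge joining $v^-$ and
    $\sigma_c^-$, with label $\lambda(c)$. A long cell $c$ with entry
    $xy$ gives also an edge joining $w_c^-$ and $x^-$, with label $1$.
    \item A graph $\Gamma_2$ on $U^+\cup\Sigma^+\cup W^+$, described in
    the same way with $u^+,\sigma_c^+,\rho(c),w_c^+,y^+$ in place of
    $v^-,\sigma_c^-,\lambda(c),w_c^-,x^-$.
    \item For each $(x,\ell,y)\in X\times L\times Y$, an edge joining
    $x^+$ and $y^-$, with label $\ell$ and weight $1/2$. We call these
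    edges crossings.
\end{itemize}

\begin{lemma}\label{cycles}
Every admissible cycle in $\Gamma$ has weight at least $2$.
\begin{proof}
A cycle in $\Gamma_0$ has at least four edges, so its weight is at
least $2$.

Consider an admissible cycle that uses a crossing. The number of
crossings it traverses is even, and we may assume that it is $2$. The
rest of the cycle consists of a reduced path in $\Gamma_1$ with ends
in $Y^-$ and a reduced path in $\Gamma_2$ with ends in $X^+$. They are
not both empty, because distinct crossings with the same ends have
distinct labels. In $\Gamma_1$ the vertices of $Y^-$ are adjacent only
to $V^-$, and no two vertices of $V^-$ are adjacent. So, by
Lemma~\ref{base}(2), the first path is empty or has at least four
edges. The same holds for the second path. Hence the weight of the
cycle is at least $2$.

It remains to show that an admissible cycle in $\Gamma_1$ has at least
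eight edges; the case of $\Gamma_2$ is symmetric. Each vertex $w_c^-$
has degree $2$. We call the path of length $2$ through this vertex a
bridge. It has label $h_6$ and it joins the row of $c$ to a vertex of
$X^-$. All other labels lie in $\langle h_1,\dotsc,h_5\rangle$. So the
cycle traverses an even number of bridges, and we may assume that this
number is $0$ or $2$.

If there are no bridges, then the cycle passes alternately through
rows and letters, and each passage through a letter $\sigma$
contributes $\lambda_\sigma$ to its label. Looking at the exponent of
$h_5$, we see that the number of these passages is even. If it is $2$,
then we get distinct letters $\sigma,\sigma'$ occurring in the same
two rows, with $\lambda_\sigma=\lambda_{\sigma'}$. This is impossible.
So there are at least four passages and at least eight edges.

If there are two bridges, then the rest of the cycle consists of two
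reduced paths without bridges, and we need their total length to be at
least $4$. Suppose that each of them joins the row of a long cell to a
vertex of $X^-$. Then their lengths are odd and, by (T1), different
from $1$. Otherwise, one path joins rows of long cells, the other has
both ends in $X^-$, and both have even length. The first path is
nonempty, because a row contains at most one long cell and the cycle
is cyclically reduced. Thus, if the total length is less than $4$,
then the first path has length $2$ and the second one is empty. But
then the label of the cycle is some $\lambda_\sigma\ne 1$, a
contradiction.
\end{proof}
\end{lemma}

\begin{lemma}\label{embedding}
The rules $[h,v]\mapsto hv$, $[u,k]\mapsto uk$ and
$[h,\sigma,k]\mapsto h\sigma k$ define an embedding
$S(\wT)\longrightarrow G$.
\begin{proof}
By (\ref{g1}) and (\ref{g2}), these rules define a homomorphism. By
Lemma~\ref{cycles} and Proposition~\ref{weight}, we may treat $L$ as a
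subgroup of $G$. Call a directed path in $\cC$, possibly of length
zero, normal if no edge with type in $V$ is immediately followed by an
edge with type in $U$, and no edge with type in $X$ is immediately
followed by an edge with type in $Y$. We claim that a normal path is
determined by its initial and terminal vertices.

Suppose otherwise, and choose distinct normal paths $\pi_1,\pi_2$ with
the same initial vertex and the same terminal vertex, of minimal total
length. Subpaths of normal paths are normal. If the closed path
$\pi=\pi_1\pi_2^{-1}$ visited a vertex twice, then we could get a
shorter pair, either by taking a closed subpath of some $\pi_i$ and a
path of length zero, or by cutting both paths at a common vertex. So
$\pi$ is simple and Lemma~\ref{curvature} applies. We estimate the
terms of the sum in (\ref{gb}).

Let $z$ be an inner vertex of $\pi_i$, lying between consecutive edges
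of types $e$ and $e'$. The path assigned to $z$ joins $e^+$ and
$(e')^-$. If $e\in V$ or $e'\in U$ then, by normality, exactly one of
these two vertices lies in $\Gamma_0$, which is impossible. So only
the first edge of $\pi_i$ can have type in $U$, and only the last edge
can have type in $V$. Moreover, $e^+\in\Gamma_2$ and
$(e')^-\in\Gamma_1$, so the path contains a crossing. By normality, it
is not a single crossing. Hence $\theta(z)\ge 1$, unless the path
consists of a crossing and one edge of weight $1/4$. In this
exceptional case $1-\theta(z)=1/4$, and either $e^+$ is adjacent to
$X^+$ in $\Gamma_2$, so that $e\in U$, or $(e')^-$ is adjacent to
$Y^-$ in $\Gamma_1$, so that $e'\in V$. We charge the term of an
exceptional vertex to the initial vertex of $\pi_i$ in the former
case, and to its terminal vertex in the latter case.

Every term in (\ref{gb}) is at most $3/4$. If one of $\pi_1,\pi_2$ has
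length zero, then the sum is at most $3/4+2\cdot 1/4<2$. Assume that
both have positive length, and let $z$ be their initial vertex. If
anything is charged to $z$, then one of the two first edges has type
in $U$. So the path assigned to $z$ lies in $\Gamma_0$ and has both
ends in $U^-$. Being nonempty, it has weight at least $1$. Hence, in
all cases, the term of $z$ and the at most two terms charged to $z$
add up to at most $3/4$. The same holds at the terminal vertex. Thus
the sum is at most $3/2$. This contradicts (\ref{gb}) and proves the
claim.

The image of a reduced word $t\in S(\wT)$ is given by an expression
\begin{equation}\label{expression}
    \ell_0e_1\ell_1e_2\dotsm e_n\ell_n,
\end{equation}
where $\ell_i\in L$, $e_i\in V\cup U\cup\Sigma$, and no $e_i\in V$ is
followed by $e_{i+1}\in U$. Since $L=H\times H'$, this expression
determines $t$. Replace each factor $x\ell y$, where $x\in X$ and
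$y\in Y$, by the corresponding symbol $w_c$. Such factors do not
overlap and the replacement can be undone. So we obtain an expression
(\ref{expression}) with $e_i\in E$ which still determines $t$. The
edges $(\ell_0e_1\dotsm e_{i-1}\ell_{i-1},e_i)$, for $i=1,\dotsc,n$,
form a normal path from $L$ to $gL$, where $g$ is the image of $t$. By
the claim, $g$ determines this path. The path determines
$e_1,\dotsc,e_n$ and $\ell_0,\dotsc,\ell_{n-1}$, and then $g$
determines $\ell_n$. Hence $g$ determines $t$.
\end{proof}
\end{lemma}

Combining these lemmas, we obtain the announced result.

\begin{theorem}\label{main}
There exists a finitely presented u.p.\ monoid $S$ which embeds into a
group, has no invertible elements other than $1$, and is such that
$R[S]$ has a nontrivial unit of infinite order for every nonzero ring
$R$.
\begin{proof}
Let $S=S(\wT)$. The table $\wT$ is finite, so in view of
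Lemmas~\ref{cover} and~\ref{embedding} only the last assertion needs a
proof. By Lemmas~\ref{continuant} and~\ref{cover}, the element
$\alpha=1+qp+qs+rp+qsrp$ is a unit of $\Z[S]$. The elements $qp,qs,rp$
are nonzero combinations, with coefficients $\pm1$, of disjoint sets
of reduced words $[u,k][h,v]$. The words occurring in $qsrp$ are
longer. Hence the image of $\alpha$ in $R[S]$ is a unit whose support
has more than one element.

The prime subring of $R$ maps onto a finite field $F$, so it is enough
to show that $\alpha$ has infinite order in $F[S]$. This algebra is a
domain, because $S$ is u.p. If $\alpha$ had finite order, then
$F[\alpha]$ would be a finite domain, hence a field, and $\alpha-1$
would be invertible. However, $\alpha-1$ lies in the proper ideal
spanned by $S\setminus\{1\}$.
\end{proof}
\end{theorem}

\begin{corollary}\label{free}
The monoid $S$ in Theorem~\ref{main} can be chosen so that the unit
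group of $R[S]$ contains a free group of rank two for every nonzero
ring $R$.
\begin{proof}
Take two disjoint copies of $\wT$, and complete them to one table by
giving a new letter to each cell whose row and column come from
different copies. This table satisfies (T1) and (T2). Eliminating the
new letters, we see that its monoid is the free product
$S(\wT)*S(\wT)$. So this free product is u.p., and it embeds into
$G*G$.

Let $\alpha_1,\alpha_2$ be the two copies of $\alpha$. As before, we
may assume that $R$ is a finite field. Since $\alpha$ has infinite
order, a nonempty reduced group word in $\alpha_1,\alpha_2$ has the
form $(1+\delta_1)\dotsm(1+\delta_m)$, where the $\delta_i$ are
nonzero combinations of nonidentity elements, taken alternately from
the two free factors. The product $\delta_1\dotsm\delta_m$ is a
nonzero combination of elements with $m$ syllables, and all other
terms of the expansion have fewer syllables. Hence the word is
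different from $1$.
\end{proof}
\end{corollary}

\begin{remark}\label{fractions}
The group containing $S$ cannot be a group of fractions of $S$.
Indeed, suppose that a u.p.\ monoid $S$ has a group of right fractions
$SS^{-1}$, and let $A,B$ be nonempty finite subsets of this group.
There are $t,t'\in S$ with $At\subseteq S$ and $t^{-1}Bt'\subseteq S$,
and a unique product for these two sets gives one for $A,B$. So
$SS^{-1}$ is t.u.p., by \cite{strojnowski}, and the units of $K[S]$
are trivial for every field $K$. The case of left fractions is
symmetric. We do not know whether the algebra of a u.p.\ submonoid of
a torsion-free group can have nontrivial units.
\end{remark}

\section{Illustration by a monoid with ten generators}\label{illustration}

The large size of $\wT$ is needed only for the embedding into a group.
If this requirement is dropped, then the following table $T_0$, with
$X=\{x\}$, $Y=\{y\}$ and a single long cell, is sufficient:
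\[\begin{array}{c|cccc}
        & u_1 & u_2 & u_3 & u_4\\ \hline
    v_1 & xy  & a   & b   & c\\
    v_2 & c   & x   & y   & b\\
    v_3 & b   & c   & a   & y\\
    v_4 & a   & d   & e   & z_1\\
    v_5 & e   & f   & d   & z_2\\
    v_6 & f   & b   & x   & z_3
\end{array}\]
After the eleven letters are eliminated, $S(T_0)$ has ten generators
and thirteen relations. Twelve of them are quadratic and the last one
is $v_1u_1=v_2u_2v_2u_3$.

\begin{proposition}\label{small}
The monoid $S(T_0)$ is u.p., and $R[S(T_0)]$ has a unit with support
of size $81$ for every nonzero ring $R$.
\begin{proof}
Condition (T1) is clear. To verify (T2), suppose that a rectangle
$I\times J$ has more than one cell and no letter occurs in it exactly
once. No letter is repeated in a row or in a column, so
$|I|,|J|\ge 2$.

Let $u_4\in J$. Then $I\subseteq\{v_1,v_2,v_3\}$. If $v_3\in I$, then
the letter $y$ forces $v_2\in I$ and $u_3\in J$, and the letter $a$
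forces $u_2\in J$. But then $x$ occurs exactly once. So
$I=\{v_1,v_2\}$. Now $b$ forces $u_3\in J$, and $y$ occurs exactly
once, a contradiction.

Let $u_4\notin J$. Then the rows are excluded from $I$ one after
another, in the order shown below. Each row is excluded because the
indicated letter occurs in the columns $J$ only in this row and in
rows that have already been excluded.
\[\begin{array}{l|llllll}
    J=\{u_1,u_2\} & v_2\,(x) & v_3\,(c) & v_6\,(b) & v_5\,(f) & v_4\,(d) & v_1\,(a)\\
    J=\{u_1,u_3\} & v_2\,(y) & v_6\,(x) & v_5\,(d) & v_4\,(e) & v_3\,(a) & v_1\,(b)\\
    J\supseteq\{u_2,u_3\} & v_2\,(y) & v_6\,(x) & v_5\,(f) & v_4\,(d) & v_3\,(c) & v_1\,(a)
\end{array}\]
So (T2) holds and $S(T_0)$ is u.p., by Proposition~\ref{criterion}.

Now put
\begin{alignat*}{2}
    p & =v_1-v_2+v_3,\qquad & s & =v_2-v_3-v_4-v_5+v_6,\\
    q & =u_1+u_2-u_3,\qquad & r & =-u_2+u_3+u_4.
\end{alignat*}
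From the table we read
\[pr=x,\qquad sq=-y,\qquad pq=xy-x+y,\qquad sr=c-a-e+f-z_1-z_2+z_3.\]
Hence (\ref{relation}) holds. Let
\[\gamma=qp+qs+rp=(u_1+u_4)v_1+r(v_3-v_2)+q(v_6-v_4-v_5).\]
Then Lemma~\ref{continuant} yields the mutual inverses
\begin{align*}
    \alpha & =1+\gamma+q(c-a-e+f-z_1-z_2+z_3)p,\\
    \beta & =1-\gamma-(u_1+u_4)xs+ry(v_1-v_4-v_5+v_6)+ryxs.
\end{align*}
Expanding these expressions gives distinct reduced words with
coefficients $\pm1$. There are $1+17+63=81$ of them in $\alpha$ and
$1+17+10+12+15=55$ in $\beta$.
\end{proof}
\end{proposition}

\begin{remark}
The part of $T_0$ responsible for $pr=x$ is the cancellation pattern
of the classical identity $(1+g-g^3)(g-g^2+g^3)=1$ in the integral
group ring of a cyclic group $\langle g\rangle$ of order $5$. A
$3\times 3$ pattern of this kind also underlies
\cite[Example~10.13]{okninski}.

Unlike $S(\wT)$, the monoid $S(T_0)$ does not embed into a group.
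Indeed, suppose that its relations hold in a group, and put
$g=v_1^{-1}v_3$. The letters $b,a,c$ give $u_3=gu_1$, $u_2=g^2u_1$ and
$u_4=g^3u_1$. Then $v_1u_3=v_2u_4$ implies that $v_2=v_1g^{-2}$.
Therefore $x=v_2u_2=v_1u_1=xy$, so that $y=1$.
\end{remark}

\end{document}
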